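\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\und}{\underline}
\newcommand{\cG}{\mathcal G}
\newcommand{\lin}{B^{\rm lin}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp bounds on truncated correlations]{Sharp bounds on the truncated correlations in the stirring process with births and deaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the stirring process in $[-N,N]$ with births and deaths in two boundary windows of $K\ge2$ sites, we show that the largest $n$-point $v$-function has exact order $N^{-\lceil n/K\rceil}$ times an explicit power of $\log N$. The upper bound holds from any product measure, uniformly for times beyond a fixed multiple of $N^2$, and in the stationary state. It comes from a pointwise estimate valid at all times, which also gives the optimal exponent in the theorem of De Masi, Presutti, Tsagkarogiannis and Vares.
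\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $K\ge1$ and $j>0$. For $N\ge K$ let $\eps=1/N$, $\La_N=[-N,N]\cap\mathbb Z$, $I_+=[N-K+1,N]$ and $I_-=[-N,-N+K-1]$. We study the Markov process $\eta_t\in\{0,1\}^{\La_N}$ with generator $L_0+\eps L_b$, where
\begin{align*}
L_0f(\eta)&=\frac12\sum_{x=-N}^{N-1}[f(\eta^{(x,x+1)})-f(\eta)],&
L_bf(\eta)&=\frac j2\sum_\pm\sum_{x\in I_\pm}D_\pm\eta(x)[f(\eta^{(x)})-f(\eta)],\\
D_+u(x)&=[1-u(x)]\prod_{y>x}u(y),& D_-u(x)&=u(x)\prod_{y<x}[1-u(y)].
\end{align*}
Here $\eta^{(x,x+1)}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and $\eta^{(x)}$ is $\eta$ with the value at $x$ flipped. Thus particles are stirred in the bulk, the rightmost hole of $I_+$ is filled at rate $\eps j/2$, and the leftmost particle of $I_-$ is removed at the same rate. Our time $t$ is microscopic; the macroscopic time is $\eps^2t$.

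The model was introduced in \cite{DPTV1} to describe a current driven through a diffusive medium. For $K\ge2$ the equations for its correlation functions do not close. The hydrodynamic limit, the stationary profile \cite{DPTV3} and the fluctuations \cite{BGT2} have been studied through bounds on certain centered moments, the $v$-functions. Such bounds were proved in \cite{DPTV2} and recently improved in \cite{BGT1}.

In this paper we find the true size of the $v$-functions. The answer has a simple interpretation. One birth costs a factor $\eps$ and correlates up to $K$ sites, so $\lceil n/K\rceil$ births are needed to correlate $n$ sites. A group of $b$ sites is also weighted by the time that $b$ random walks spend together at the boundary, which is of order $1$ for $b\ge3$ and of order $\log N$ for $b=2$. The logarithm in the pair correlation then enters the boundary current, and through it the one-point function.

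\section{Main results}

The process starts from an arbitrary product measure $\mu$, possibly a point mass. Let $\Delta$ be the discrete Laplacian in $\La_N$ with reflecting boundary conditions, and let $\rho_t$ solve
\begin{equation}\label{rho}
\partial_t\rho_t=\frac12\Delta\rho_t+\frac{\eps j}2\big(\one_{I_+}D_+\rho_t-\one_{I_-}D_-\rho_t\big),\qquad \rho_0(x)=\mu[\eta(x)=1].
\end{equation}
The solution is global and has values in $[0,1]$, see \cite{DPTV1}. For $X\subset\La_N$ put
\[
v(X,t)=\E\Big[\prod_{x\in X}\big(\eta_t(x)-\rho_t(x)\big)\Big],\qquad V_n(t)=\max_{|X|=n}|v(X,t)|,
\]
with $v(\emptyset,t)=1$. The main theorem of \cite{DPTV2} states that there is $\tau>0$ such that, for $c^*<\frac1{4(K+2)}$ and $\beta^*>0$,
\[
V_n(t)\le c_n\min\{t,N^{2-\beta^*}\}^{-c^*n},\qquad t\le\tau N^2\log N.
\]
For $K\ge2$, a smooth initial profile and $t\le TN^2$, Birmpa, Gon\c calves and Tsagkarogiannis \cite{BGT1} prove that $V_n(t)$ is $O(\eps^{1-2\zeta})$ for $n=1,2$, $O(\eps)$ for $3\le n\le K$, and $O(\eps^{1+\zeta})$ for $n>K$, where $\zeta>0$ is small.

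Our first theorem removes the restriction on time and gives the best exponent. All constants below are independent of $N$, $t$ and $\mu$.

\begin{thm}\label{T1}
Let $c^*=\frac14$ if $K=1$, let $c^*\in(0,\frac14)$ if $K=2$, and let $c^*=\frac1{2K}$ if $K\ge3$. For every $n$ there is $c_n$ such that
\[
V_n(t)\le c_n\min\{1+t,N^2\}^{-c^*n}\qquad\text{for all }t\ge0.
\]
This is false for any larger $c^*$ if $K\ne2$, and for $c^*=\frac14$ if $K=2$.
\end{thm}

For $K\ge2$ we determine the order of each $V_n$. Put $\la=\log(6N)$ and
\begin{equation}\label{wn}
w_n=\eps^m\la^r,\qquad m=\Big\lceil\frac nK\Big\rceil,\qquad
r=\begin{cases}m,&K=2,\\ \min\big\{m,\big\lfloor\frac{mK-n}{K-2}\big\rfloor\big\},&K\ge3.\end{cases}
\end{equation}
Thus $w_1=w_2=\eps\la$ and $w_3=\dots=w_K=\eps$. For $K\ge4$, $r$ is $1$ if $n\equiv1,2\pmod K$ and $0$ otherwise.

\begin{thm}\label{T2}
Let $K\ge2$, $n\ge1$ and $a>0$. There are $C,c>0$ and $N_0$ such that for $N\ge N_0$ the following holds.

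\noindent{\rm(i)} $V_n(t)\le Cw_n$ for all $t\ge aN^2$. If $|\rho_0(x+1)-\rho_0(x)|\le\eps/a$ for all $x$, the bound holds for all $t\ge0$.

\noindent{\rm(ii)} $V_n(t)\ge cw_n$ for all $t\ge aN^2$, except possibly when $n=1$, or when $K=2$ and $n$ is odd. In these two cases it holds at some time in $[t,t+aN^2]$, for every $t\ge aN^2$.

\noindent{\rm(iii)} Equation \eqref{rho} has a unique stationary solution in $[0,1]^{\La_N}$. The $v$-functions of the invariant measure, centered at this solution, satisfy $cw_n\le V_n\le Cw_n$.
\end{thm}

Both upper bounds follow from one pointwise estimate.

\medskip\noindent
{\bf Definition.} [{\em Cluster weights}] Choose $R_0\in[1,N]$ with $|\rho_0(x+1)-\rho_0(x)|\le1/R_0$ for all $x$; the value $R_0=1$ is always allowed. Set
\[
R_t=\min\{N,(R_0^2+t)^{1/2}\},\qquad\theta_{s,t}=1+\log(R_t/R_s),\qquad d(x)=N+1-|x|.
\]
Let $\varphi_1(d)=\la$. Let $\varphi_2(d)=\log(6N/d)$ if $K\ge2$ and $\varphi_2=1$ if $K=1$. For $b\ge3$ let $\varphi_b(d)=d^{2-b}\one_{b\le K}$. For a list $S$ of $b\ge1$ sites put $d(S)=\max_{x\in S}d(x)$ and
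\[
\beta(S)=\eps\varphi_b(d(S)),\qquad
\si_t(S)=\begin{cases}R_t^{-1}e^{-d(S)/R_t},&b=1,\\ \theta_{0,t}^{\,b-2}R_t^{1-b}e^{-\diam(S)/R_t},&b\ge2.\end{cases}
\]
Finally, summing over the partitions $\pi$ of a list $X$,
\[
W_t(X)=\sum_\pi\prod_{S\in\pi}[\si_t(S)+\beta(S)],\qquad W(X)=\sum_\pi\prod_{S\in\pi}\beta(S).
\]
Both equal $1$ on the empty list. Lists may contain repetitions, and $\uplus$ denotes concatenation.

\begin{thm}\label{T3}
For every $K\ge1$ and $n\ge1$ there is $c_n$, independent also of $R_0$, such that $|v(X,t)|\le c_nW_t(X)$ for all $|X|=n$ and all $t\ge0$.
\end{thm}

Splitting a block into pairs and at most one singleton shows that
\begin{equation}\label{WW}
W\le W_t\le CW\qquad\text{when }R_t\ge aN.
\end{equation}
If moreover all points of $X$ are at distance at least $aN$ from $\pm N$, Theorem \ref{T3} gives $|v(X,t)|\le C\eps^{n/2}$ for even $n$ and $|v(X,t)|\le C\eps^{(n+1)/2}\la$ for odd $n$. So the exponent $\lceil n/K\rceil$ is a boundary effect. Since $W_t(X)W_t(Y)\le W_t(X\uplus Y)$, Theorem \ref{T3} also holds for the moments centered at $\E[\eta_t(x)]$. For $K=1$, and for times $t\ll N^2$, we claim no sharpness beyond Theorem \ref{T1}. In particular we do not know whether the factor $\theta_{0,t}$ is needed.

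\medskip\noindent
{\bf Scheme of proofs.} Sections \ref{S3} and \ref{S4} contain estimates on $\rho_t$ and on the stirring kernel. In Section \ref{S5} we recall the hierarchy for the $v$-functions, taken from \cite{DP,DPTV2}; see also \cite{FPSV}. We then sum all its bulk terms into a single propagator. In Section \ref{S6} we show that the cluster weights are reproduced by the hierarchy, which settles short times. Section \ref{S7} extends the bound to all times, and Section \ref{S8} proves the lower bounds.

Constants $C,c$ may depend on $K$, $j$, the number of particles and the parameters in each statement. Since $|v|\le1$ and $W(X)\ge\eps^{|X|}$, we may assume that $N$ is large.

\section{A single random walk and the profile}\label{S3}

Let $p_t(x,y)$ be the transition probability of the walk with generator $\Delta/2$. Put $\nabla f(x)=f(x+1)-f(x)$ and
\[
\ell_t=\min\{N,\sqrt{1+t}\},\qquad g^a_t(x,y)=\ell_t^{-1}e^{-a|x-y|/\ell_t}.
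\]
The walk is the reflection of a simple random walk on $\mathbb Z$, which gives the standard bounds
\begin{equation}\label{rw}
p_t(x,y)\le\frac C{\ell_t},\qquad\sum_yp_t(x,y)e^{a|x-y|/\ell_t}\le C_a,\qquad\sum_y|p_t(x+1,y)-p_t(x,y)|\le\frac C{\ell_t}.
\end{equation}
We shall use that $\ell_{t-s}\le R_t\le R_s+\ell_{t-s}$, and that $\int_0^t\ell_u^{-1}du\le C\sqrt t\le C\ell_t$ for $t\le TN^2$.

\begin{lemma}\label{profile}
{\rm(a)} $|\nabla\rho_t|\le C/R_t$ for all $t\ge0$.

\noindent{\rm(b)} For $t\le TN^2$ and $x\in\La_N$, $\ \int_0^t\sum_ze^{-|z-x|/\ell_t}(\nabla\rho_u(z))^2du\le C\ell_t^2/R_t$.

\noindent{\rm(c)} For every $a>0$ there is $c>0$ such that $c\le\rho_t\le1-c$ for $t\ge aN^2$ and $N$ large.
\end{lemma}

\begin{proof}
(a) The function $\nabla\rho_t$ solves the heat equation with absorption at $-N-1$ and $N$. The source is $O(\eps)$ and is supported within distance $K$ of these points, where the Green function is at most $2K$. Hence $\nabla\rho_t=\nabla p_t\rho_0+O(\eps)$. The first term is at most $1/R_0$ by the maximum principle, and at most $C/\ell_t$ by \eqref{rw}.

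(b) If $\ell_t\le R_0$, then $R_t\le2R_0$ and the claim follows from (a). Otherwise $R_t\le2\ell_t$. With $\phi(z)=e^{-|z-x|/\ell_t}$ we have $|\nabla\phi|\le2\phi/\ell_t$, so
\[
\frac d{du}\sum_z\phi\rho_u^2=-\sum_z\nabla(\phi\rho_u)\nabla\rho_u+O(\eps)\le-\frac12\sum_z\phi(\nabla\rho_u)^2+\frac C{\ell_t}.
\]
Integration over $[0,t]$ gives the bound $C\ell_t$.

(c) We have $\partial_t\rho\ge\frac12\Delta\rho+\frac{\eps j}2[\one_{\{N\}}(1-\rho)-\one_{I_-}\rho]$. Consider a walk from $x$ which is killed at rate $\eps j/2$ on $I_-\cup\{N\}$. By comparison, $\rho_t(x)$ is at least the probability that it is killed at $N$ before time $aN^2$.

For the unkilled walk, the time spent at $N$ up to $aN^2$ has mean at least $cN$, by the local central limit theorem, and second moment at most $CN^2$. It therefore exceeds $c_1N$ with probability at least $2c_2>0$. The time spent in $I_-$ has mean at most $CN$, so it exceeds a suitable $C_1N$ with probability at most $c_2$. Thus $\rho_t(x)\ge c_2e^{-jC_1/2}(1-e^{-jc_1/2})$. The upper bound follows from the symmetry $(x,\rho)\mapsto(-x,1-\rho)$.
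\end{proof}

\section{Kernel estimates for the stirring process}\label{S4}

Let $P_t(X,Y)$ be the transition probability of the stirring process on sets of $n$ sites; it is symmetric. Taking the minimum and the sum over bijections $\iota:X\to Y$, put
\[
\|X-Y\|=\min_\iota\sum_{x\in X}|x-\iota x|,\qquad G_t^a(X,Y)=\sum_\iota\prod_{x\in X}g_t^a(x,\iota x).
\]
Then $G^a_t$ is comparable to $\ell_t^{-n}e^{-a\|X-Y\|/\ell_t}$, and $\|X-Y\|$ is the least number of jumps leading from $X$ to $Y$. Related Gaussian and gradient estimates on $\mathbb Z$ are in \cite{Lan,EFX}. We prove the version that we need, using the active/passive marks argument of \cite{DP,DPTV2}.

\begin{prop}\label{kernel}
For all $a>0$, $t\ge0$ and $\|X-X'\|=1$,
\begin{equation}\label{ker}
P_t(X,Y)\le CG^a_t(X,Y),\qquad|P_t(X,Y)-P_t(X',Y)|\le C\ell_t^{-1}G^a_t(X,Y).
\end{equation}
Moreover there is $c>0$ such that
\begin{equation}\label{kerlow}
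P_t(X,Y)\ge c\,\ell_t^{-n}\qquad\text{if }\|X-Y\|\le c\,\ell_t.
\end{equation}
\end{prop}

\begin{proof}
Liggett's inequality \cite[Proposition VIII.1.7]{Lig} gives
\[
P_t(X,Y)\le\prod_{x\in X}\sum_{y\in Y}p_t(x,y)\le C\ell_t^{-n}.
\]
Each labeled particle is a random walk, so H\"older's inequality and \eqref{rw} give
\begin{equation}\label{expm}
\sum_YP_t(X,Y)e^{a\|X-Y\|/\ell_t}\le C_a.
\end{equation}
In $P_t(X,Y)=\sum_ZP_{t/2}(X,Z)P_{t/2}(Z,Y)$, one of $\|X-Z\|$ and $\|Z-Y\|$ is at least $\|X-Y\|/2$. We use \eqref{expm} for the corresponding factor and the uniform bound for the other. This proves the first inequality in \eqref{ker}.

For the second, let $X\triangle X'=\{x,x+1\}$. Place marks on each bond at rate $1$. Each mark is active with probability $1/2$, in which case it exchanges the contents of the bond. Follow the labeled particles $x_i(u)$ started from $X\cup X'$. Let $\tau$ be the first time a mark appears on a bond joining the particles started at $x$ and $x+1$. Until $\tau$ their distance decreases at rate $1$ and increases at rate at most $1$, if we regard $\tau$ as a jump to $0$. Hence $\Pp[\tau>u]\le C(1+u)^{-1/2}$.

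Reversing the attribute of the mark at $\tau$ preserves the law and exchanges the two labels. So the event $\{\tau\le t\}$ contributes equally to $P_t(X,Y)$ and $P_t(X',Y)$, and
\begin{equation}\label{grad1}
\sum_Y|P_t(X,Y)-P_t(X',Y)|e^{a\|X-Y\|/\ell_t}\le C\max_if_i(t),
\end{equation}
where $f_i(u)=\E[\one_{\tau>u}\psi_i(x_i(u))]$ and $\psi_i(y)=\cosh(an(y-x_i(0))/\ell_t)$.

We claim that $f_i(t)\le C/\ell_t$. For $t\ge N^2$ this is clear, because $\psi_i\le C$. Let $t\le N^2$. We have $\Delta\psi_i\le C\ell_t^{-2}\psi_i$, also at $\pm N$, since $\psi_i$ increases outwards. Dynkin's formula for the nonnegative function $\psi_i-1$, stopped at $\tau$, gives
\[
f_i(u)\le\Pp[\tau>u]+C\ell_t^{-2}\int_0^uf_i(u')du'.
\]
Gronwall's lemma proves the claim. We now compose \eqref{grad1} at time $t/2$ with the first inequality in \eqref{ker}, and obtain the second.

Finally, $P_t(X,X)=\sum_YP_{t/2}(X,Y)^2\ge c\ell_t^{-n}$ by \eqref{expm} and Cauchy--Schwarz. The gradient bound along a shortest path from $X$ to $Y$ then gives \eqref{kerlow}.
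\end{proof}

\section{Integral equations for the $v$-functions}\label{S5}

Write $\bar\eta_X=\prod_{x\in X}(\eta(x)-\rho_t(x))$. As in \cite{DPTV2},
\begin{equation}\label{hier}
\partial_tv=(L_0+A_t+\eps B_t)v,\qquad v(\cdot,0)=\one_\emptyset,
\end{equation}
where $\one_\emptyset$ is the indicator of the empty set, $L_0$ acts on $X$ as on a configuration, and
\begin{align*}
A_tf(X)&=\sum_{z:\,z,z+1\in X}\Big\{\nabla\rho_t(z)\big[f(X\setminus\{z+1\})-f(X\setminus\{z\})\big]-\tfrac12(\nabla\rho_t(z))^2f(X\setminus\{z,z+1\})\Big\},\\
B_tf(X)&=\sum_\pm\sum_{Z'\subset I_\pm}b_t(X\cap I_\pm,Z')\,f\big((X\setminus I_\pm)\cup Z'\big).
\end{align*}
The coefficients $b_t$ are bounded. They are defined, for $Z\subset I_\pm$, by the expansion
\[
\pm\frac j2\sum_{x\in Z}[D_\pm\eta(x)-D_\pm\rho_t(x)]\bar\eta_{Z\setminus\{x\}}=\sum_{Z'\subset I_\pm}b_t(Z,Z')\bar\eta_{Z'}.
\]
Equation \eqref{hier} is checked by applying $\partial_t+L_0+\eps L_b$ to $\bar\eta_X$, one bond or boundary site at a time. Clearly $b_t(\emptyset,Z')=0$, and
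\begin{equation}\label{b1}
b_t(\{x\},\emptyset)=0,\qquad b_t(\{x\},\{y\})=\pm\frac j2\,\frac{\partial D_\pm\rho_t(x)}{\partial\rho_t(y)}.
\end{equation}
Averaging the expansion over the product measure with means $\rho_t$ gives
\begin{equation}\label{b2}
b_t(Z,\emptyset)=\frac j2D_+\rho_t(x)\prod_{y\in Z\setminus\{x\}}(1-\rho_t(y))\qquad(Z\subset I_+,\ |Z|\ge2,\ x=\min Z).
\end{equation}

Let $U_{s,t}$ be the propagator of $L_0+A_t$ from time $s$ to time $t$. Its kernel $U_{s,t}(X,Y)$ vanishes if $|Y|>|X|$ and equals $P_{t-s}(X,Y)$ if $|Y|=|X|$. We have
\begin{align}
U_{s,t}&=P_{t-s}+\int_s^tU_{u,t}A_uP_{u-s}\,du,\label{dyson}\\
v(t)&=U_{t_0,t}v(t_0)+\eps\int_{t_0}^tU_{s,t}B_sv(s)\,ds.\label{duh}
\end{align}
In \eqref{dyson} the gradient in $A_u$ falls on the stirring kernel, so we never need to estimate gradients of $v$.

\medskip\noindent
{\bf Definition.} [{\em The forest weights}] Let $q_t(x,x')=R_t^{-1}e^{-|x-x'|/R_t}$. Put $\Ga_{s,t}(X,X)=1$ and, for $X'\subsetneq X$,
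\begin{align*}
\Ga_{s,t}(X,X')={}&\sum_{\{x,x'\}\subset X\setminus X'}q_t(x,x')\,\Ga_{s,t}(X,X'\cup\{x,x'\})\\
&+\theta_{s,t}\sum_{x\in X\setminus X',\ x'\in X'}q_t(x,x')\,\Ga_{s,t}(X,X'\cup\{x\}),
\end{align*}
with $x\ne x'$ in the first sum. Thus $X$ is built from $X'$ by adding pairs and by attaching new points to old ones.

\begin{prop}\label{prop}
For $a\ge1$, $0\le t-s\le TN^2$ and $|X|=n$,
\[
|U_{s,t}(X,Y)|\le C\sum_{X'\subset X,\ |X'|=|Y|}\Ga_{s,t}(X,X')\,G^a_{t-s}(X',Y).
\]
\end{prop}

\begin{proof}
We use induction on $|X|-|Y|$, for all $a$ simultaneously. The case $|X|=|Y|$ is \eqref{ker}. Otherwise we insert in \eqref{dyson} the induction hypothesis for $U_{u,t}$, with exponent $2a+1$, and the bounds \eqref{ker} for $P_{u-s}$. Note that $\Ga_{u,t}\le\Ga_{s,t}$.

Two points $x,x'\in X$ are then matched with the sites $z+1,z$ on which $A_u$ acts. For them we use
\[
g^{2a+1}_{t-u}(x,z+1)\,g^{2a+1}_{t-u}(x',z)\le C\ell_{t-u}^{-1}\,e^{-|x-x'|/R_t}\,g^{2a}_{t-u}(x',z).
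\]
For every particle which survives to $Y$ we use $\sum_zg^{2a}_{t-u}(\cdot,z)g^{2a}_{u-s}(z,\cdot)\le Cg^a_{t-s}$. The quadratic and linear parts of $A_u$ produce the two sums in the definition of $\Ga_{s,t}$, provided that
\begin{equation}\label{two}
\int_s^t\ell_{t-u}^{-1}\sum_zg^{2a}_{t-u}(x',z)(\nabla\rho_u(z))^2du\le\frac C{R_t},\qquad
\int_s^t\frac{du}{\ell_{t-u}\,\ell_{u-s}\,R_u}\le\frac{C\theta_{s,t}}{R_t}.
\end{equation}

In the first integral the times $u\ge t/2$ contribute at most $C\ell_{t-s}R_t^{-2}$, by Lemma \ref{profile}(a). Times $u<t/2$ occur only if $t\le2TN^2$. For them $\ell_{t-u}\ge\ell_t/2$, and Lemma \ref{profile}(b) applies.

With $h=t-s$, the second integral is at most $C\int_0^h[u(h-u)(R_s^2+u)]^{-1/2}du$. The range $[h/2,h]$ gives $C/R_t$. The range $[0,h/2]$ gives $Ch^{-1/2}\log(1+\sqrt h/R_s)\le C\theta_{s,t}/R_t$.
\end{proof}

\section{Cluster weights and short times}\label{S6}

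The function $\varphi_b(d)$ is nonincreasing in both $b$ and $d$. Hence
\begin{equation}\label{mono}
\beta(S)\le\beta(S')\qquad\text{for }\emptyset\ne S'\subset S.
\end{equation}
Also, moving one point by at most $K$ sites changes each weight by a bounded factor.

\begin{lemma}\label{alg}
We have $\beta(S)W_t(X)\le W_t(X\uplus S)$ and
\[
\Ga_{0,t}(X,\emptyset)\le CW_t(X),\qquad\Ga_{s,t}(X,X')W_t(X')\le C\theta_{s,t}^{|X|}W_t(X).
\]
Moreover $W_t(X\uplus\{z\})\le CW_t(X)$ for $z\in I_\pm$.
\end{lemma}

\begin{proof}
The first claim is immediate. Each term of $\Ga_{0,t}(X,\emptyset)$ is a product over the trees of a forest on $X$ without isolated points. A tree on $S$ has $|S|-1$ edges, of which $|S|-2$ carry the factor $\theta_{0,t}$, so its weight is at most $\si_t(S)$. This proves the second claim.

For the third, a new pair has weight $q_t(x,x')=\si_t(\{x,x'\})$. Suppose instead that $x$ is attached to a point $x'$ of a block $S$. If the block carries the factor $\si_t(S)$ and $|S|\ge2$, we use $q_t(x,x')\si_t(S)\le\si_t(S\uplus\{x\})$. Otherwise we remove $x'$ from $S$ and form the pair $\{x,x'\}$. This is allowed by \eqref{mono} and because singletons have bounded weight.

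For the last claim we remove $z$ from its block. For $\beta$ we use \eqref{mono}. For $\si_t$ we use $\theta_{0,t}\le R_t$ in blocks of size at least $3$, and $|y-z|\ge d(y)-K$ in a pair $\{y,z\}$.
\end{proof}

The next lemma shows that the weights survive averaging, even when one point is held fixed.

\begin{lemma}\label{avg}
Let $s\le t$, $\ell=\ell_{t-s}$ and $g^a=g^a_{t-s}$. For all lists $\und x$ and all sites $y_1$,
\begin{align}
\sum_{y_2,\dots,y_b}\prod_{i=1}^bg^2(x_i,y_i)\,\varphi_b(d(\und y))&\le Cg^1(x_1,y_1)\,\varphi_b(d(\und x)\vee\ell),\label{avb}\\
\sum_{y_2,\dots,y_n}\prod_{i=1}^ng^2(x_i,y_i)\,W_s(\und y)&\le C\frac{R_t}{R_s}\,g^1(x_1,y_1)\,W_t(\und x).\label{avW}
\end{align}
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_i|x_i-y_i|$, so that $\prod g^2=e^{-\Sigma/\ell}\prod g^1$.

Inequality \eqref{avb} is trivial if $\varphi_b$ is constant. Otherwise put $h=d(\und x)\vee\ell$. The terms with $d(\und y)\ge h/2$ have $\varphi_b(d(\und y))\le C\varphi_b(h)$. For the other terms $e^{-\Sigma/\ell}\le Ce^{-h/(2\ell)}$. There are at most $Ck^{b-2}$ lists $(y_2,\dots,y_b)$ with $\max_{i\ge2}d(y_i)=k$. So these terms contribute at most $Cg^1(x_1,y_1)$ times
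\[
e^{-h/(2\ell)}\ell^{1-b}\sum_{k\le h}k^{b-2}\varphi_b(k)\le Ce^{-h/(2\ell)}(h/\ell)^{b-1}\varphi_b(h)\le C\varphi_b(h).
\]

Next consider a block with weight $\si_s$ and $b\ge2$. Since $\ell\le R_t$,
\[
e^{-\Sigma/\ell}e^{-\diam(\und y)/R_t}\le e^{-\diam(\und x)/R_t}.
\]
If $R_s\ge R_t/2$, this gives at once
\begin{equation}\label{avs}
\sum_{y_2,\dots,y_b}\prod_{i=1}^bg^2(x_i,y_i)\,\si_s(\und y)\le Cg^1(x_1,y_1)\,\si_t(\und x).
\end{equation}
If $R_s<R_t/2$, then $\ell\ge R_t/2$, so $g^1\le2/R_t$. We are left with a spare factor $e^{-\diam(\und y)/(2R_s)}$, whose sum over $y_2,\dots,y_b$ is at most $CR_s^{b-1}$. So \eqref{avs} holds again.

The same two cases, with $d$ in place of the diameter, give $\sum_yg^2(x,y)\si_s(\{y\})\le C\si_t(\{x\})$. If the singleton is held fixed we have instead
\[
g^2(x,y)\si_s(\{y\})\le(R_t/R_s)\,g^1(x,y)\si_t(\{x\}).
\]
Multiplying these estimates over the blocks proves \eqref{avW}.
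\end{proof}

Let $\chi(Y)$ be the indicator that $Y$ meets $I_+\cup I_-$. For a function $F$ put
\[
\widehat F(Y)=\sum_\pm\ \sum_{Z\subset Y\cap I_\pm,\ |Z|\ge2}F(Y\setminus Z).
\]
With $G=G^2_{t-s}$, $\ell=\ell_{t-s}$ and $F_t=W_t$, Lemma \ref{avg} gives
\begin{equation}\label{three}
\begin{gathered}
GF_s\le C\frac{R_t}{R_s}F_t,\qquad G(\chi F_s)\le C\frac{R_t}{R_s}\,\frac{F_t}\ell,\\
G\widehat F_s(X)\le C\frac{R_t}{R_s}\sum_{S\subset X,\ 2\le|S|\le K}\frac{F_t(X\setminus S)}{(d(S)+\ell)^{|S|}}.
\end{gathered}
\end{equation}
In the last bound we used $\prod_{x\in S}g^2_{t-s}(x,z_x)\le C\ell^{-|S|}e^{-d(S)/\ell}$ for $z_x\in I_\pm$. The same inequalities hold, without the factor $R_t/R_s$, for $F=1$ and $F=W$. The reason for the choice of $\varphi_b$ is that
\begin{equation}\label{create}
\eps\int_0^{TN^2}\frac{du}{(d(S)+\ell_u)^{|S|}}\le C\beta(S),\qquad2\le|S|\le K.
\end{equation}

Split $B=B^\uparrow+B^\downarrow$, where $B^\uparrow$ contains the terms with $|Z'|\ge|Z|$. We write $|U|$, $|B^\uparrow|$ and so on for the operators whose coefficients are replaced by their absolute values.

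\begin{prop}\label{step}
Let $F_t=W_t+e$ with a constant $e\ge0$, and let $0<s\le t\le TN^2$. Then, with $C$ independent of $e$,
\[
|U_{0,t}\one_\emptyset|\le CW_t,\qquad|U_{s,t}||B_s^\uparrow|F_s\le C\Big(\frac ts\Big)^{3/4}\frac{F_t}{\ell_{t-s}},\qquad\eps\int_0^t|U_{s,t}||B_s^\downarrow|F_s\,ds\le CF_t.
\]
\end{prop}

\begin{proof}
The first bound follows from Proposition \ref{prop} and Lemma \ref{alg}.

By removing and moving points in $I_\pm$ we get $|B^\uparrow_s|F_s\le C\chi F_s$. By \eqref{b1} every nonzero term of $B^\downarrow$ has $|Z|\ge2$, so $|B_s^\downarrow|F_s\le C\widehat F_s$. We apply Proposition \ref{prop}, \eqref{three} and Lemma \ref{alg}. The resulting loss is
\[
\theta_{s,t}^nR_t/R_s\le C(R_t/R_s)^{3/2}\le C(t/s)^{3/4}.
\]
This proves the second bound. The third follows from \eqref{create} and $\beta(S)F_t(X\setminus S)\le CF_t(X)$. The factor $(t/s)^{3/4}$ does not affect \eqref{create}, because it is integrable at $s=0$ and $\ell_{t-s}$ is comparable to $\ell_t$ for $s\le t/2$.
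\end{proof}

On sets of size $n$, the term $UB^\downarrow v$ involves $v$ only on smaller sets, while $UB^\uparrow v$ involves sets of size at most $n+K$.

\begin{prop}\label{short}
For every $\zeta\in(0,1]$, Theorem \ref{T3} holds for $t\le N^{2-\zeta}$.
\end{prop}

\begin{proof}
Suppose that $|v(X,t)|\le c_{|X|}(W_t(X)+e)$ for all $X$ in this time range. We claim that the same holds, with new constants, with $e$ replaced by $\eps^{\zeta/2}e$. Use \eqref{duh} with $t_0=0$ and induction on $|X|$. The terms $U_{0,t}\one_\emptyset$ and $B^\downarrow$ are controlled by Proposition \ref{step} and the induction hypothesis. The term $B^\uparrow$ is at most $C\eps\sqrt t\,(W_t+e)$. This proves the claim.

The assumption holds with $e=1$. After finitely many steps $e\le\eps^n\le W_t(X)$.
\end{proof}

\section{Long times}\label{S7}

We first prove exponential decay for the linear part of the hierarchy. The interpretation as a killed walk is close to that of \cite{DPTV4}, where a discrepancy is used to prove exponential convergence of the process.

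\medskip\noindent
{\bf Definition.} [{\em The linearized evolution}] Let $\lin_t$ consist of the terms of $B_t$ with $|Z|=|Z'|=1$, plus the multiplication operator $-\sum_\pm\one_{|X\cap I_\pm|\ge2}$. Let $Q_{s,t}$ be the propagator of $L_0+\eps\lin_t$. It preserves the number of particles.

\begin{prop}\label{decay}
For every $n\ge1$ there is $\gamma>0$ such that, on sets of size $n$ and for every solution of \eqref{rho},
\begin{gather*}
\|Q_{s,t}\|_{\infty\to\infty}\le Ce^{-\gamma\eps^2(t-s)}\quad\text{for }s\le t,\\
0\le Q_{s,t}(X,Y)\le C\eps^ne^{-\gamma\eps^2(t-s)}\quad\text{for }t-s\ge N^2.
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{b1} the off-diagonal entries of $\lin_t$ are nonnegative. Since $\sum_{x\in I_+}D_+u(x)=1-\prod_{I_+}u$, we have
\[
\sum_{x\in I_+}b_t(\{x\},\{y\})=-\frac j2\prod_{z\in I_+\setminus\{y\}}\rho_t(z),\qquad y\in I_+.
\]
For $t\ge N^2$ this is at most $-c$, by Lemma \ref{profile}(c). The corresponding sums in $I_-$ are nonpositive. So $Q_{s,t}$ is positive and contracts $\ell^1$.

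Let $\Psi(Y)=1+\kappa\sum_{y\in Y}[4-\eps^2(y+N)^2]$ with $\kappa\in(0,1)$. Then $L_0\Psi\le-\kappa\eps^2/2+C\kappa\eps\one_{N\in Y}$. A jump within $I_+$ changes $\Psi$ by $O(\kappa\eps)$, and a jump within $I_-$ changes it by $O(\kappa\eps^2)$. Hence, for $t\ge N^2$,
\[
(L_0+\eps\lin_t)^{\mathsf T}\Psi(Y)\le-\frac{\kappa\eps^2}2+C\kappa\eps^3+\eps(C\kappa-c)\one_{Y\cap I_+\ne\emptyset}.
\]
For small $\kappa$ this is at most $-\gamma\eps^2\Psi(Y)$. Therefore $\|Q_{s,t}\|_{1\to1}\le Ce^{-\gamma\eps^2(t-s)}$ for all $s\le t$.

For $h\le N^2$ we use Duhamel's formula with respect to $P$, together with $\|P_u\lin\|_{\infty\to\infty}\le C/\ell_u$. This gives $\|Q_{s,s+h}\|_{\infty\to\infty}\le2$ for $h\le\kappa'N^2$, with $\kappa'$ small. Next let $k(h)=\ell_h^n\|Q_{s,s+h}\|_{1\to\infty}$. Starting Duhamel's formula at time $s+h/2$, and using \eqref{ker} and the $\ell^1$ contraction, we get
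\[
k(h)\le C+C\eps\sqrt h\,\sup_{h'\le h}k(h').
\]
So $k(h)\le C$ for $h\le\kappa'N^2$, after decreasing $\kappa'$. Composing with the $\ell^1$ decay gives the bound on the kernel. The first bound follows by summing over $Y$ if $t-s\ge N^2$, and by composing short time steps otherwise.
\end{proof}

Let $\Phi_t$ be the flow of \eqref{rho}. Its Jacobian is $Q_{0,t}$ with $n=1$. Integrating along a segment in $[0,1]^{\La_N}$,
\begin{equation}\label{flow}
\|\Phi_tf-\Phi_tf'\|_\infty\le Ce^{-\gamma\eps^2t}\|f-f'\|_\infty.
\end{equation}
This makes the telescoping argument of \cite{DP,DPTV2} uniform in time, and gives a rough bound with which to truncate the hierarchy.

\begin{prop}\label{apriori}
$V_n(t)\le C\eps^{n/(16K)}$ for all $t\ge N$.
\end{prop}

\begin{proof}
Put $\alpha=1/(4K)$ and $h_0=N^{2-\alpha/2}$. We have $\si_t(S)\le CR_t^{-|S|/2}$ and $\beta(S)\le C\eps^{\alpha|S|}$. So Proposition \ref{short} gives, from any product measure,
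\begin{equation}\label{rough}
V_n(t)\le C\eps^{\alpha n}\qquad\text{for }N\le t\le2h_0.
\end{equation}
For $t>2h_0$ write $t=kh$ with $h\in[h_0,2h_0]$. Set $f_0=\rho_0$ and $f_i=\eta_{ih}$ for $i\ge1$. Let $\xi_i=f_i-\Phi_hf_{i-1}$, and let $p$ be a large even integer.

We expand $\E[(p_N\xi_i(x))^p]$ as a sum over $p$-tuples of sites. Every power of $\eta(y)-\rho(y)$ is an affine function of it with bounded coefficients. By the Markov property and \eqref{rough}, a tuple in which exactly $l$ sites occur once therefore has expectation $O(\eps^{\alpha l})$. Since $p_N\le C\eps^{1/2}$, such tuples have total weight at most $C\eps^{(p-l)/4}$. Thus $\E[(p_N\xi_i(x))^p]\le C\eps^{\alpha p}$. Summing over $x$, the $L^p$ norm of $\|p_N\xi_i\|_\infty$ is at most $C\eps^{\alpha-1/p}\le C\eps^{3\alpha/4}$.

Duhamel's formula gives $\|\Phi_Nf-p_Nf\|_\infty\le C\eps^{1/2}$. Put $\xi=\Phi_hf_{k-1}-\rho_t$. By \eqref{flow},
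\begin{align*}
\|\xi\|_\infty&\le\sum_{i=1}^{k-1}\|\Phi_{t-ih}f_i-\Phi_{t-ih}\Phi_hf_{i-1}\|_\infty\\
&\le C\sum_{i=1}^{k-1}e^{-\gamma\eps^2(t-ih)}\big(\|p_N\xi_i\|_\infty+\eps^{1/2}\big).
\end{align*}
The exponentials sum to at most $C\eps^{-\alpha/2}$. So the $L^p$ norm of $\|\xi\|_\infty$ is at most $C\eps^{\alpha/4}$.

Finally $\eta_t-\rho_t=\xi_k+\xi$. Conditioning on $f_{k-1}$ and using \eqref{rough} again,
\[
V_n(t)\le C\sum_{l=0}^n\eps^{\alpha l}\,\E\|\xi\|_\infty^{n-l}\le C\eps^{\alpha n/4}.\qedhere
\]
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{T3}.} Fix $n$ and put $M=16Kn$.

{\em Step 1: $t\le TN^2$.} Let $F_t=W_t+\eps^n$ and, for $\kappa\ge1$,
\[
H_k=\sup_{t\le TN^2}\ \max_{|X|=k}\ e^{-\kappa\eps^2t}\,\frac{|v(X,t)|}{F_t(X)}.
\]
These numbers are finite and $H_0\le1$. For $M<k\le M+K$ we have $H_k\le C$, by Proposition \ref{short} for $t\le N$ and Proposition \ref{apriori} for $t\ge N$. Splitting the integral at $t/2$ shows that
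\[
\eps\int_0^t(t/s)^{3/4}\ell_{t-s}^{-1}e^{-\kappa\eps^2(t-s)}ds\le C\kappa^{-1/2}.
\]
So \eqref{duh} and Proposition \ref{step} give, for $k\le M$,
\[
H_k\le C\Big(1+\max_{l<k}H_l+\kappa^{-1/2}\max_{l\le M+K}H_l\Big).
\]
By induction $\max_{k\le M}H_k\le C(1+\kappa^{-1/2}\max_{k\le M}H_k)$, with $C$ independent of $\kappa$. Taking $\kappa$ large and using $\eps^n\le W_t(X)$ proves the theorem for $t\le TN^2$, for any $T$.

{\em Step 2: a weight with a small parameter.} For $\delta\in(0,1)$ let
\[
F(X)=\sum_\pi\prod_{S\in\pi}\delta^{|S|-K-2}\beta(S)+\delta^{|X|}\eps^n,
\]
and take $N$ so large that $\eps\la\le\delta^{K+3}$. In this step and the next, constants are independent of $\delta$ unless indicated. From the definition and \eqref{mono},
\begin{equation}\label{gain}
\beta(S)F(X)\le\delta F(X\uplus S),\qquad F(X\uplus\{z\})\le C\delta F(X),
\end{equation}
for all nonempty $S$ and all sites $z$. By \eqref{avb}, the inequalities \eqref{three} hold for $F$ without the factor $R_t/R_s$. The first of them, with $\ell=N$, gives
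\begin{equation}\label{mean}
\eps^{|X|}\sum_{|Y|=|X|}F(Y)\le CF(X).
\end{equation}
For $N^2\le s\le t$ we have $\theta_{s,t}=1$ and $q_t\le\eps$, while $\eps\le\beta(S)$ for $|S|\le2$. Hence \eqref{gain} implies
\begin{equation}\label{gain2}
\Ga_{s,t}(X,X')F(X')\le C\delta F(X)\qquad\text{for }X'\subsetneq X.
\end{equation}

{\em Step 3: $t\ge N^2$.} Let $H$ be the supremum of $|v(X,t)|/F(X)$ over $t\ge N^2$ and $|X|\le M+K$; it is finite. Sets with $|X|=0$ or $|X|>M$ contribute at most $C_\delta$, by Proposition \ref{apriori}.

Let $1\le|X|\le M$, $t_0\ge N^2$ and $t\in[t_0,t_0+TN^2]$. We rewrite \eqref{duh} as
\[
v(t)=P_{t-t_0}v(t_0)+\eps\int_{t_0}^tP_{t-s}\lin_sv(s)\,ds+\mathcal R(t),
\]
where
\[
\mathcal R(t)=(U_{t_0,t}-P_{t-t_0})v(t_0)+\eps\int_{t_0}^t\big[(U_{s,t}-P_{t-s})B_s+P_{t-s}(B_s-\lin_s)\big]v(s)\,ds.
\]
We claim that $|\mathcal R|\le C_T\delta HF$. For the terms containing $U-P$, the factor $\delta$ comes from Proposition \ref{prop} and \eqref{gain2}, and the rest is bounded by \eqref{three} and \eqref{create}. Each term of $B-\lin$ has either $|Z|\ge2$, or $|Z|=1$ and $|Z'|\ge2$. So the second inequality in \eqref{gain} gives
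\[
|B_s-\lin_s|F\le C\widehat F+C\delta\chi F.
\]
Now \eqref{three}, \eqref{create} and the first inequality in \eqref{gain} prove the claim.

The difference $u(t)=v(t)-Q_{t_0,t}v(t_0)$ solves $u(t)=\eps\int_{t_0}^tP_{t-s}\lin_su(s)ds+\mathcal R(t)$, and $P_{t-s}|\lin_s|F\le C\ell_{t-s}^{-1}F$. The exponential weight used in Step 1 then gives $|u|\le C_T\delta HF$. By Proposition \ref{decay} and \eqref{mean}, for $T\ge1$,
\[
|v(X,t_0+TN^2)|\le\big(Ce^{-\gamma T}+C_T\delta\big)HF(X).
\]
We choose first $T$ and then $\delta$ so that the bracket is at most $1/2$. The times in $[N^2,(T+1)N^2]$ are covered by Step 1 and \eqref{WW}. Therefore $H\le\max\{C_{T,\delta},H/2\}$, so $H\le C_{T,\delta}$. Since $F\le C_\delta W$ on sets of size $n$, the proof is complete. \qed

\section{Lower bounds and proof of Theorems \ref{T1} and \ref{T2}}\label{S8}

Let $K\ge2$. A partition of $n$ points into blocks of size at most $K$ has at least $m$ blocks, with $m$ as in \eqref{wn}. If it has exactly $m$ blocks, their sizes fall short of $K$ by a total of $mK-n<K$. It follows that the largest possible number of blocks of size at most $2$ is $r$. So $w_n$ is comparable to $\max_\pi\prod_{S\in\pi}\eps\varphi_{|S|}(1)$, and, with $w_0=1$,
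\begin{equation}\label{wprop}
W(X)\le Cw_{|X|},\qquad w_nw_{n'}\le Cw_{n+n'},\qquad w_{n+1}\le Cw_n.
\end{equation}
Together with Theorem \ref{T3} and \eqref{WW}, this proves Theorem \ref{T2}(i).

For the lower bounds we only consider times at least $aN^2/2$. For these, $|v|\le CW$ and $c\le\rho_t\le1-c$. The symbol $o(\cdot)$ refers to $N\to\infty$ and is uniform in the time, the sites and $\mu$.

\medskip\noindent
{\bf Definition.} [{\em The leading operator}] Let $t_*=N^2/\la^4$ and $\cG=\cG_++\cG_-$, where
\[
\cG_\pm f(X,t)=\eps\int_0^{t_*}du\sum_{Y:\,|Y\cap I_\pm|\ge2}P_u(X,Y)\,b_{t-u}(Y\cap I_\pm,\emptyset)\,f(Y\setminus I_\pm,t-u).
\]
By \eqref{b2}, the coefficients $b$ in $\cG_+$ are bounded below by a positive constant. Let $v'(X,t)=v(X,t)\one_{|X|=1}$.

\begin{lemma}\label{lead}
For $|X|=n$ and $t\ge aN^2$,
\[
v(X,t)=\sum_{k\le n/2}\cG^k(\one_\emptyset+v')(X,t)+O\big(W(X\uplus\{N\})\big)+o(w_n).
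\]
\end{lemma}

\begin{proof}
Let $n\ge2$ and use \eqref{duh} with $t_0=t-t_*$. If $|X\setminus X'|=k\ge1$, then $\Ga_{s,t}(X,X')\le C\eps^{\lceil k/2\rceil}=o(w_k)$. By \eqref{three}, \eqref{create} and \eqref{wprop}, replacing $U$ by $P$ therefore costs $o(w_n)$.

By \eqref{avb}, the initial term is at most $C\sum_\pi\prod_{S\in\pi}\eps\varphi_{|S|}(\ell_{t_*})$. This is $o(w_n)$, because $\varphi_b(\ell_{t_*})=o(\varphi_b(1))$ for $2\le b\le K$ and $(\eps\la)^n=o(w_n)$.

The terms of $B$ with $|Z|=1$ give at most $C\eps\sqrt{t_*}\,w_n=o(w_n)$. In the terms with $|Z|\ge2$ and $Z'\ne\emptyset$ we use \eqref{mono} to write
\[
|v((Y\setminus Z)\cup Z')|\le CW((Y\setminus Z)\uplus\{N\}).
\]
We then apply \eqref{avb}, holding the extra point fixed at $N$, and \eqref{create}. These terms contribute $O(W(X\uplus\{N\}))$. The remaining terms are $\cG v$. Hence, on sets of every size,
\[
v=\one_\emptyset+v'+\cG v+O(W(\cdot\uplus\{N\}))+o(w_{|\cdot|}).
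\]
By the same estimates $\cG$ preserves the form of both error terms. It lowers the size of the argument by at least two, so iteration proves the lemma.
\end{proof}

Each term of $\cG^kf(X,t)$ is an integral, of total weight at most $CN^k$, of expectations over stirring particles. These start from $X$, run for a time at most $kt_*$, and are removed at $I_\pm$. By \eqref{rw}, the probability that a particle is farther than $N/\la$ from its starting point at one of the $k$ removal times is at most $C_Ae^{-A\la}$, for every $A$. Such events contribute $o(w_n)$, and we call them {\em negligible}.

\begin{lemma}\label{pos}
Suppose that $n\ge2$, and that $n$ is even if $K=2$. There are $c>0$ and $h_0$ such that, for every fixed $h\ge h_0$ and all large $N$,
\[
\cG_+^m\one_\emptyset(X,t)\ge c\,h^{2m-n}w_n\qquad\text{for }X\subset(N-h,N],\ |X|=n,\ t\ge aN^2.
\]
\end{lemma}

\begin{proof}
Let $2\le b\le K$ and $2h_0\le2h\le h'\le\sqrt N$. Suppose that $f\ge0$, and that $f\ge1$ on the subsets of $(N-h',N]$ of size $n-b$. We claim that
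\begin{equation}\label{onestep}
\cG_+f\ge c\,\eps\int_h^{h'}y^{1-b}dy\qquad\text{on the subsets of $(N-h,N]$ of size $n$.}
\end{equation}
Substitute $u=C_1y^2$ with $y\in[h,h']$ and $C_1$ a large constant; then $u\le t_*$. By \eqref{kerlow}, $P_u(X,Y)\ge cy^{-n}$ for all $Y\subset(N-y,N]$. At least $cy^{n-b}$ of these sets have exactly $b$ points in $I_+$. This proves \eqref{onestep}.

Under our assumptions there is a partition of $n$ points with $m$ blocks, of which $r$ are pairs and the others have sizes in $[3,K]$. This is clear for $K=2$. For $K\ge3$, if an optimal partition has a singleton, then all its other blocks have size $K$, and we replace the sizes $(K,1)$ by $(K-1,2)$.

We apply \eqref{onestep} to the blocks of size $b\ge3$ with the scales $h,2h,\dots,2^{m-r}h$. Each gives a factor $c\eps h^{2-b}$. If $r>0$ we continue with the pairs, using the scales $N^{1/(2r)},N^{2/(2r)},\dots,N^{1/2}$. Each gives a factor $c\eps\la$. The product is $ch^{2m-n}w_n$.
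\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{T2}(ii).}

$\bullet$ {\em The case $n\ge2$, with $n$ even if $K=2$.} Take $X\subset(N-h,N-h/2]$ in Lemma \ref{lead}. The terms containing $\cG_-$ are negligible, and every $\cG_+^k\one_\emptyset$ is nonnegative. By \eqref{avb} and \eqref{create},
\[
|\cG^kv'(X,t)|\le C\eps\la\sum_{x\in X}W(X\setminus\{x\}).
\]
This error and $W(X\uplus\{N\})$ are sums over partitions, either of $n$ points with a singleton or of $n+1$ points. A partition contributes $o(w_n)$ unless it has $m$ blocks, of which $r$ have size at most $2$. In that case $\sum_S(|S|-2)_+\ge n+1-2m$, so it contributes at most $Ch^{2m-n-1}w_n$. By Lemma \ref{pos},
\[
v(X,t)\ge(c-C/h)\,h^{2m-n}w_n-o(w_n),
\]
with $c$ and $C$ independent of $h$. We conclude by fixing $h$ large.

$\bullet$ {\em The case $n=1$.} Since $w_3=o(\eps\la)$, Lemmas \ref{lead} and \ref{pos} give $v(Z,s)\ge c\eps\la$ for every pair $Z\subset I_+$. Larger subsets of $I_+$ have $v(Z,s)=o(\eps\la)$. Hence
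\[
\sum_{x\in I_+}B_sv(\{x\},s)=-\frac j2\sum_{\emptyset\ne Z\subset I_+}v(Z,s)\prod_{y\in I_+\setminus Z}\rho_s(y)\le CV_1(s)-c\eps\la.
\]
Let $\psi(x)=\eps(x+N)/2$. Then $\sum_x|\Delta\psi(x)|\le\eps$, $\psi=1+O(\eps)$ on $I_+$, and $\psi=O(\eps)$ on $I_-$. Equation \eqref{hier} gives
\[
\frac d{ds}\sum_x\psi(x)v(\{x\},s)\le C\eps V_1(s)-c\eps^2\la.
\]
Integrating over $[t,t+aN^2]$ yields $\la\le CN\max_sV_1(s)$, as required.

$\bullet$ {\em The case $K=2$, $n=2k+1\ge3$.} We first show that
\begin{equation}\label{cont}
v(\{y\},s')=v(\{x\},s)+o(\eps\la)\qquad\text{if }|x-y|\le3N/\la,\ \ 0\le s-s'\le nt_*.
\end{equation}
Use \eqref{duh} for singletons, starting from time $s-N^2/\la$. The boundary term is $O(\eps\la^{1/2})$. By \eqref{rw}, the initial term has discrete gradient $O(\eps^2\la^{3/2})$. Over the distance $3N/\la$ it therefore varies by $O(\eps\la^{1/2})$. The same holds under a further averaging by $p_{s-s'}$, which proves \eqref{cont}.

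By the previous case and \eqref{cont}, there are $s\in[t,t+aN^2]$ and $x$ with $d(x)\ge2N/\la$ such that $|v(\{x\},s)|\ge c\eps\la$. Let $X=X'\cup\{x\}$, where $X'$ consists of the last $2k$ sites of $\La_N$. A pair containing $x$ has weight at most $\eps\log(3\la)$, so $W(X\uplus\{N\})=o(w_n)$. Since $K=2$, Lemma \ref{lead} reduces to $v(X,s)=\cG^kv'(X,s)+o(w_n)$.

Outside negligible events, the particle started at $x$ is never removed and ends within distance $N/\la$ of $x$. The others are removed at $I_+$, and they form a stirring process by themselves. By \eqref{cont},
\[
v(X,s)=\big[v(\{x\},s)+o(\eps\la)\big]\,\cG_+^k\one_\emptyset(X',s)+o(w_n).
\]
Lemma \ref{pos} now gives $|v(X,s)|\ge c(\eps\la)^{k+1}=cw_n$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T2}(iii).} By \eqref{flow}, equation \eqref{rho} has a unique stationary solution, which attracts all the others. The process is a finite irreducible Markov chain, so its law converges to the invariant measure. We let $t\to\infty$ in (i) and (ii). \qed

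\medskip\noindent
{\bf Proof of Theorem \ref{T1}.} Take $R_0=1$, so that $R_t=\ell_t$. Then $\si_t(S)\le C\ell_t^{-|S|/2}$ and $\beta(S)\le C\eps^{2c^*|S|}$. Both are at most $C\ell_t^{-2c^*|S|}$, and the bound follows from Theorem \ref{T3}.

For $K\ge2$, optimality follows from Theorem \ref{T2}(ii) with $n=K$. For $K=1$, start from an alternating configuration, let $X=\{0,1\}$, fix a large $t$ and let $N\to\infty$. By \eqref{dyson} and \eqref{duh},
\[
v(X,t)=-\frac12\int_0^t\sum_zP_{t-u}(X,\{z,z+1\})(\nabla\rho_u(z))^2du+o(1).
\]
We have $|\nabla\rho_u|\ge1/2$ for $u\le c$. So \eqref{kerlow} gives $\liminf_NV_2(t)\ge c\,t^{-1/2}$, which excludes $c^*>1/4$. \qed

\end{document}
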